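\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\newcommand\g{\mathfrak g}
\newcommand\h{\mathfrak h}
\renewcommand\k{\mathfrak k}
\newcommand\p{\mathfrak p}
\newcommand\ft{\mathfrak t}
\newcommand\C{\mathbb C}
\newcommand\R{\mathbb R}
\newcommand\vac{\mathbf 1}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\renewcommand\arraystretch{1.25}

\begin{document}
\title[A short classification of affine conformal embeddings]{A short proof of the classification of affine conformal embeddings at non-integrable levels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the classification, due to Adamovi\'c, Kac, M\"oseneder Frajria, Papi and Per\v{s}e, of the conformal embeddings at level $k\ne1$ of maximally reductive subalgebras in a simple Lie algebra $\g$. The difference of the two Sugawara vectors is viewed as a tensor in $S^2(\g)$. Except for five elementary families, this determines the level in advance and reduces conformality to the equality of central charges. The argument also yields the family $sp(2)\times sp(2n)\hookrightarrow so(4n)$ at level $-2$, which has to be added to the original list.
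\end{abstract}
\maketitle

\section{Introduction}
Consider a complex simple Lie algebra $\g$ and its simple affine vertex algebra $V_k(\g)$. A reductive subalgebra $\k\subset\g$ generates a vertex subalgebra $\widetilde V(k,\k)$, and the embedding is said to be \emph{conformal at level $k$} when the Sugawara vectors of $\k$ and $\g$ coincide in $V_k(\g)$. For positive integral $k$ this forces $k=1$, and the classification goes back to \cite{SW}, \cite{AGO}.

Call $\k$ \emph{maximally reductive} if it is maximal among the proper subalgebras acting completely reducibly on $\g$. For such $\k$, the levels $k\neq1$ were treated by Adamovi\'c, Kac, M\"oseneder Frajria, Papi and Per\v{s}e, in \cite{AKMPP1} for subalgebras of full rank and in \cite{AKMPP2} for the others. The outcome is \cite[Theorem 6.1]{AKMPP2}. Its proof starts from Dynkin's lists of maximal subalgebras. It then uses the Symmetric Space Theorem, Kostant's criteria for Lie algebra and superalgebra structures, the classification of simple Lie superalgebras, the table of modules of index less than one, separate tensor calculations for $so$, $sp$ and $sl$, and branching rules obtained by computer.

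In this paper we prove the classification, for all ranks, without these tools: see Theorem \ref{global}. Besides textbook representation theory we quote two things: the decomposition of $S^2(\g)$ and, for the exceptional algebras only, the list of maximally reductive subalgebras. No result of \cite{AKMPP1} or \cite{AKMPP2} is used.

\subsection{The method}
Set
\begin{equation}\label{kg}
k_\g=-1,\quad -2,\quad -\tfrac12,\quad -\tfrac{h^\vee}{6}-1
\end{equation}
for $\g=sl(V)$, $so(V)$ with $\dim V\ge7$, $sp(V)$ with $\dim V\geq 4$, and $\g$ exceptional, respectively. Conformality says that a certain $\k$--invariant tensor in $S^2(\g)$ is an eigenvector of the Casimir operator. From this we deduce in Section 2 the following criterion (Proposition \ref{crit}).

\begin{theorem}\label{intro}
Let $\k$ be maximally reductive, and suppose that either $\g$ is exceptional or $\k$ is irreducible on $V$. The embedding is conformal at a non-critical level $k\ne0,1$ if and only if $k=k_\g$ and the central charges of $\k$ and $\g$ agree.
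\end{theorem}

Simple irreducible subalgebras of the classical algebras are handled in Section 3, by one argument with the $sl(2)$--triple of the highest root. For all other subalgebras only some arithmetic is left, and it is displayed in Sections 4 and 5. The results are collected in Section 6.

\subsection{An additional family}
The statement of \cite[Theorem 6.1]{AKMPP2} needs one correction: the embedding $sp(2)\times sp(2n)\subset so(4n)$ is conformal at level $-2$, and for $n\ge3$ it is absent from that list. Remark \ref{missing} gives an independent check and locates the omission. In all other respects the two lists agree.

\subsection{Related work}
Condition (3) of Lemma \ref{AP} is the criterion of Adamovi\'c and Per\v{s}e \cite{AP}, which we reprove in the form we need. The link between components of $S^2(\g)$ and singular vectors of conformal weight $2$ is known from \cite{BLL} and \cite[Section 4]{AM}. Such a vector is used in \cite[Section 3]{AKMPP3} to bound an integrable conformal level.

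Equality of central charges was shown to be sufficient for maximal subalgebras of full rank in \cite[Theorem 3.1]{AKMPP1}, by another method. Our proof of sufficiency is modelled on the classical unitarity argument at level $1$; a similar principle for vertex algebras of unitary four-dimensional theories appears in \cite{Beem}. In Section 3, the use of the root lattice and the reduction to the highest short root follow \cite[Section 3]{AKMPP2}, although we reach that reduction differently. Projecting a highest root vector to $\k$ is an idea familiar from the theory of shared orbits \cite{BK}, \cite{Pan}.

\section{Setup}
\subsection{The AP-criterion as an eigenvalue equation}
Let $(\cdot,\cdot)$ be the invariant form on $\g$ for which the highest root $\theta$ has square length $2$, and let $h^\vee$ be the dual Coxeter number. Throughout, $\k$ is a nonzero proper subalgebra which is either semisimple or a maximal Levi subalgebra. Every maximally reductive subalgebra is of this kind: a nonzero central element is semisimple, and its centralizer is a proper Levi subalgebra containing $\k$.

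We have an orthogonal decomposition $\g=\bigoplus_j\k_j\oplus\p$, where the $\k_j$ are the simple ideals of $\k$ and, in the Levi case, its one-dimensional center $Z$. Let $P_j$ be the projection onto $\k_j$. Let $C_j$ be the Casimir operator of $\k_j$ for the restriction of $(\cdot,\cdot)$, and $2g_j$ its eigenvalue on $\k_j$. Thus $g_j=h_j^\vee/d_j$ for a simple ideal of Dynkin index $d_j$, and $g_j=0$ for the center. The $C_j$ are simultaneously diagonalizable on $\g$, with rational eigenvalues.

We always assume that $k\ne0$, since $V_0(\g)=\C$, and that $k$ is \emph{non-critical}, i.e., $k+h^\vee\ne0$ and $k+g_j\ne0$ for all $j$. The Sugawara vectors $\omega_\g,\omega_\k$ are then defined, with central charges
\begin{equation}\label{cc}
c(\g)=\frac{k\dim\g}{k+h^\vee},\qquad c(\k)=\sum_j\frac{k\dim\k_j}{k+g_j}.
\end{equation}

Identify $S^2(\g)\subset\g\otimes\g$ with the space of symmetric operators on $\g$, letting $a\otimes a$ act by $y\mapsto(a,y)a$. The induced invariant form on $S^2(\g)$ is $\tr(AB)$. If $\{x_i\}$ is an orthonormal basis of $\g$, the operator $\Omega=\sum_i\ad x_i\otimes\ad x_i$ on $S^2(\g)$ is symmetric for this form. Since $\sum_i([x_i,a],y)[x_i,a]=[[a,y],a]$, we have
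\begin{equation}\label{Om}
\Omega(a\otimes a)=-(\ad a)^2,\qquad\text{hence}\qquad \Omega(P_j)=-C_j,\quad\Omega(I)=-2h^\vee I.
\end{equation}
Define
$$T=\sum_j\frac{P_j}{k+g_j},\qquad S=T-\frac{I}{k+h^\vee},\qquad D=(2k-\Omega)(S).$$
The operator $S$ is $\k$--invariant, it is nonzero on $\p$, and $k\tr S=c(\k)-c(\g)$. By \eqref{Om}, $D=\sum_j(2kP_j+C_j)/(k+g_j)-2I$, so that
\begin{equation}\label{D}
D=0\ \text{ on }\k,\qquad D=\sum_j\frac{C_j}{k+g_j}-2\ \text{ on }\p.
\end{equation}

\begin{lemma}\label{AP}
The following are equivalent:
\begin{enumerate}
\item the embedding is conformal at level $k$;
\item $\Omega(S)=2kS$;
\item $\sum_jC_j/(k+g_j)$ acts on $\p$ as the scalar $2$.
\end{enumerate}
\end{lemma}
\begin{proof}
Both (2) and (3) say that $D=0$. Let $\sigma$ be the linear map from $S^2(\g)$ to the universal affine vertex algebra $V^k(\g)$ with $\sigma(a\otimes a)=a_{(-1)}a_{(-1)}\vac$. Then $\sigma(S)=2(\omega_\k-\omega_\g)$. For $y\in\g$,
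$$y_{(1)}a_{(-1)}a_{(-1)}\vac=\big(2k(a,y)a+(\ad a)^2y\big)_{(-1)}\vac,$$
so \eqref{Om} and linearity give $y_{(1)}\sigma(S)=(Dy)_{(-1)}\vac$.

If $\sigma(S)$ vanishes in $V_k(\g)$, applying $x_{(1)}y_{(1)}$ gives $k(x,Dy)=0$ for all $x,y$, so $D=0$. Conversely, if $D=0$, then $\sigma(S)$ is killed by all $y_{(1)}$, hence by all positive modes, because $[\g,\g]=\g$. The submodule it generates then lies in conformal weights $\geq2$. It is therefore proper and vanishes in $V_k(\g)$.
\end{proof}

\subsection{The symmetric square}
The classical algebras will be $sl(N)$ with $N\ge2$, $so(N)$ with $N\ge7$, and $sp(N)$ with $N\ge4$ even, acting on $V=\C^N$. The form $(\cdot,\cdot)$ is the trace form of $V$ for $sl$ and $sp$, and half of it for $so$. We use the well-known decomposition
\begin{equation}\label{S2}
S^2(\g)=\C I\oplus L(2\theta)\oplus Y'\oplus Y''
\end{equation}
given in Table 1 (see \cite{De}, \cite{LM}). Fundamental weights $\varpi_i$ are numbered as in Bourbaki. For $sl(2)$ and $sl(3)$ one has $Y'=0$, and for $sl(2)$ also $Y''=0$.

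\begin{center}
\begin{tabular}{c|c|c|c|c}
$\g$&$h^\vee$&$Y'$&Casimir on $Y'$&$Y''$\\\hline
$sl(N)$&$N$&$L(\varpi_2+\varpi_{N-2})$&$4N-4$&$L(\theta)$\\
$so(N)$&$N-2$&$\bigwedge^4V$&$4N-16$&$L(2\varpi_1)$\\
$sp(N)$&$N/2+1$&$L(2\varpi_2)$&$2N+2$&$L(\varpi_2)$\\
$G_2$&$4$&$L(2\varpi_1)$&$28/3$&$0$\\
$F_4$&$9$&$L(2\varpi_4)$&$26$&$0$\\
$E_6$&$12$&$L(\varpi_1+\varpi_6)$&$36$&$0$\\
$E_7$&$18$&$L(\varpi_6)$&$56$&$0$\\
$E_8$&$30$&$L(\varpi_1)$&$96$&$0$
\end{tabular}\\[4pt]
{\small Table 1}
\end{center}

The Casimir operator of $\g$ acts on $S^2(\g)$ as $4h^\vee+2\Omega$. Hence $\Omega$ acts on $\C I$, $L(2\theta)$, $Y'$ by the distinct scalars $-2h^\vee$, $2$, $2k_\g$, with $k_\g$ as in \eqref{kg}. (Up to sign, the last two are Vogel parameters of $\g$.) In particular these three summands are mutually orthogonal. All we need about $Y''$ is that, for classical $\g$, it is isomorphic to a $\g$--submodule of $sl(V)$.

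\begin{proposition}\label{crit}
Suppose that $\g$ is exceptional, or that $\g$ is classical and $V$ is an irreducible $\k$--module. Let $k\ne1$. The embedding is conformal at level $k$ if and only if $k=k_\g$ and $c(\k)=c(\g)$. In that case $S\in Y'$.
\end{proposition}
\begin{proof}
By Schur's lemma $Y''$ has no nonzero $\k$--invariants, so $S\in\C I\oplus L(2\theta)\oplus Y'$. If the embedding is conformal, $S$ is an eigenvector of $\Omega$ with eigenvalue $2k\ne-2h^\vee,2$. Thus $k=k_\g$ and $S\in Y'$. In particular $\tr S=0$, that is, $c(\k)=c(\g)$.

Conversely, let $k=k_\g$ and $\tr S=0$. Then $S\in L(2\theta)\oplus Y'$, so $D\in L(2\theta)$. Hence $\Omega(D)=2D$ and $\tr D=0$. Moreover $DT=0$ by \eqref{D}, so $\tr(DS)=0$. As $\Omega$ is symmetric,
$$\tr(D^2)=\tr\big(D\cdot(2k-\Omega)(S)\big)=(2k-2)\tr(DS)=0.$$
Since $k$ is real, \eqref{D} shows that $D$ is diagonalizable with real eigenvalues. Therefore $D=0$.
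\end{proof}

\subsection{Maximally reductive subalgebras}\label{max}
For classical $\g$ the following standard piece of linear algebra suffices.

\begin{lemma}\label{cases}
Let $\k$ be maximally reductive in a classical algebra $\g$. One of the following holds.
\begin{itemize}
\item[(a)] $V$ is irreducible and $\k$ is simple.
\item[(b)] $V=\C^p\otimes\C^q$ is irreducible, and the embedding is one of
$$sl(p)\times sl(q)\subset sl(pq),\qquad sp(p)\times so(q)\subset sp(pq),$$
$$so(p)\times so(q)\subset so(pq),\qquad sp(p)\times sp(q)\subset so(pq).$$
Here $p,q\geq2$, and orthogonal factors have size at least $3$.
\item[(c)] $V$ is reducible, and the embedding is one of
$$s(gl(p)\times gl(q))\subset sl(p+q),\qquad so(p)\times so(q)\subset so(p+q),$$
$$sp(2p)\times sp(2q)\subset sp(2p+2q),\qquad gl(n)\subset so(2n),\qquad gl(n)\subset sp(2n),$$
with $p,q\ge1$.
\end{itemize}
\end{lemma}
\begin{proof}
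If $V$ is irreducible, $\k$ is semisimple by Schur's lemma. If it is a product of two nonzero ideals, $V$ is a tensor product of irreducible modules for them. An invariant form on $V$ is then a product of invariant forms, each symmetric or skew. So $\k$ lies in a subalgebra listed in (b).

If $V$ is reducible, it is completely reducible, since the center of $\k$ acts semisimply. For $\g=sl(V)$ this puts $\k$ in some $s(gl(p)\times gl(q))$. In the other types, if there is a nondegenerate submodule $U\neq0,V$, then $\k$ preserves the decomposition $U\oplus U^\perp$. If there is none, all irreducible submodules are isotropic. Two of them pair nontrivially, so their sum is nondegenerate and equals $V$, and $\k\subset gl(N/2)$. So $\k$ lies in a subalgebra listed in (c).

By maximality, these inclusions are equalities.
\end{proof}

Now let $\k$ be maximally reductive in an exceptional algebra. If $\k$ has full rank, it appears in the list of Borel and de Siebenthal \cite{BdS}. Otherwise $\k$ is semisimple and lies in no proper Levi subalgebra, hence, by Malcev's theorem, in no proper parabolic subalgebra. A maximal subalgebra of $\g$ is semisimple or parabolic (Morozov's theorem), so $\k$ is itself maximal and appears in Dynkin's list \cite[Theorem 14.1]{Dy}; see also \cite{Mi}. Both lists are reproduced in Section \ref{exc}.

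\section{Simple irreducible subalgebras of the classical algebras}
In this section $\g$ is classical and $\k$ is simple and irreducible on $V$. We write $P$ for $P_1$, and $\theta_\k$, $\theta_s$ for the highest root and the highest short root of $\k$.

\begin{lemma}\label{short}
If the embedding is conformal at a level $k\ne1$, then $\k$ has two root lengths, $\p$ is a sum of copies of $L_\k(\theta_s)$, and $\k$ has Dynkin index $1$.
\end{lemma}
\begin{proof}
By Proposition \ref{crit}, $P\in\C I\oplus Y'$, so $P$ is orthogonal to $L(2\theta)$.

Take Cartan subalgebras $\ft\subset\h$ of $\k$ and $\g$, and let $\ft_\R\subset\h_\R$ be the real spans of the coroots. Given $0\ne H\in\ft_\R$, choose positive roots of $\g$ for which $H$ is dominant. The largest eigenvalue of $\ad H$ on $\g$ is then $\theta(H)>0$. Let $\{e,h,f\}$ be the $sl(2)$--triple of $\theta$. The module $L(2\theta)$ contains $e\otimes e$, hence also
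$$\tfrac12f^2\cdot(e\otimes e)=h\otimes h-e\otimes f-f\otimes e.$$
Pairing with $P$, we get
\begin{equation}\label{key}
(Ph,Ph)=2(Pe,f).
\end{equation}
The vector $Ph$ commutes with $\ft$, so it lies in $\ft$ and is the orthogonal projection of $h$ to $\ft_\R$. It is nonzero because $(h,H)=\theta(H)>0$. The left side of \eqref{key} is therefore positive, and $Pe\ne0$. Since $P$ commutes with $\ad H$, the largest eigenvalue of $\ad H$ on $\g$ is attained on $\k$.

This holds for every $H$, so all $\ft$--weights of $\g$ lie in the convex hull of the roots of $\k$. They also lie in the root lattice of $\k$, being differences of weights of the irreducible module $V$. The points of the root lattice in that convex hull are the weights of $L_\k(\theta_\k)$, namely $0$ and the roots. Thus the highest weight of a component of $\p$ is $0$ or a dominant root. By Lemma \ref{AP}, $C_1$ acts on $\p$ by $2(k+g_1)$, which is neither $0$ nor $2g_1$. This excludes the trivial and the adjoint module, and proves the first two claims.

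Finally, take $H$ regular and dominant for $\k$. The top and bottom eigenspaces of $\ad H$ on $\g$ are the weight spaces of $\pm\theta_\k$. They lie in $\k$, as long roots are not weights of $\p$. So $e,f$ are root vectors of $\k$ for $\pm\theta_\k$, and $h$ is the coroot of $\theta_\k$. Since $(h,h)=2$, the index is $1$.
\end{proof}

\begin{proposition}\label{simple}
The embedding is conformal at a level $k\neq1$ exactly in the following cases: $sp(2n)\subset sl(2n)$, $n\ge2$, at $k=-1$; $G_2\subset so(7)$ at $k=-2$; the spin embedding $B_3\subset so(8)$ at $k=-2$.
\end{proposition}
\begin{proof}
Suppose that the embedding is conformal. By Lemmas \ref{AP} and \ref{short}, $k=\frac12\gamma-h_\k^\vee$, where $\gamma$ is the eigenvalue on $L_\k(\theta_s)$ of the normalized Casimir operator of $\k$:
$$\begin{array}{c|cccc}
\k&B_n\ (n\ge3)&C_n\ (n\geq2)&F_4&G_2\\\hline
\gamma&2n&2n&12&4\\
h^\vee_\k&2n-1&n+1&9&4\\
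k&1-n&-1&-3&-2
\end{array}$$
On the other hand $k=k_\g$ and $c(\k)=c(\g)$.

If $\g=sp(N)$, then $k=-\frac12$, which does not occur in the table.

If $\g=sl(N)$, then $k=-1$ and $\k=C_n$. The central charges are $-(2n+1)$ and $-(N+1)$, so $N=2n$ and $V$ is the defining module.

If $\g=so(N)$, then $k=-2$ and $\k$ is $B_3$ or $G_2$. In both cases $c(\k)=-14$, while $c(\g)=-N(N-1)/(N-4)$. Hence $(N-7)(N-8)=0$. As $V$ is irreducible and $\k\ne\g$, we are left with $G_2\subset so(7)$ and the spin module of $B_3$.

Conversely, the three embeddings have index $1$, and we have just seen that their central charges agree at $k_\g$. They are conformal by Proposition \ref{crit}.
\end{proof}

\section{The remaining subalgebras of the classical algebras}
In the formulas below $so(p)$ is treated as a single factor. This is harmless for $so(4)$, whose two ideals have the same $g_j$.

\subsection{Tensor products}
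\begin{proposition}\label{tensor}
In case {\rm(b)} of Lemma \ref{cases}, the conformal embeddings with $k\ne1$ are:
\begin{enumerate}
\item $sl(p)\times sl(q)\subset sl(pq)$ at $k=-1$, for $p\ne q$;
\item $sp(p)\times so(q)\subset sp(pq)$ at $k=-\frac12$, for $q\ne p+2$;
\item $sp(2)\times sp(2n)\subset so(4n)$ at $k=-2$, for $n\geq2$.
\end{enumerate}
\end{proposition}
\begin{proof}
By Proposition \ref{crit} it is enough to compare central charges at $k=k_\g$.

For $sl(p)\times sl(q)$ we have $g_1=p/q$ and $g_2=q/p$. The level $-1$ is critical if $p=q$. Otherwise
$$c(\k)=\frac{-q(p^2-1)+p(q^2-1)}{p-q}=-(pq+1)=c(\g).$$

For $sp(p)\times so(q)$ we have $g_1=\frac{p+2}{2q}$ and $g_2=\frac{q-2}{2p}$. The level $-\frac12$ is critical if $q=p+2$. Otherwise
$$c(\k)=-\frac{pq}2\cdot\frac{(p+1)-(q-1)}{p+2-q}=-\frac{pq}2=c(\g).$$

For $so(p)\times so(q)$ we have $g_1=\frac{p-2}q$ and $g_2=\frac{q-2}p$. If the level $-2$ is non-critical, then
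\begin{align*}
c(\k)-c(\g)&=pq\left(\frac{pq-1}{pq-4}-\frac{p-1}{p-2q-2}-\frac{q-1}{q-2p-2}\right)\\
&=\frac{3pq\,(p-1)(q-1)(p+2)(q+2)}{(pq-4)(p-2q-2)(q-2p-2)},
\end{align*}
which is nonzero.

For $sp(p)\times sp(q)$, the dimensions and the $g_j$ are obtained from the previous case by the usual substitution $(p,q)\mapsto(-p,-q)$. So the central charges agree exactly when $p=2$ or $q=2$. For $(p,q)=(2,2n)$ with $n\ge2$ we have $g_1=2/n$ and $g_2=n+1$, so the level $-2$ is non-critical.
\end{proof}

\begin{rem}\label{missing}
Case (3) can be confirmed directly. Here $\p=S^2(\C^2)\otimes L_{sp(2n)}(\varpi_2)$ is irreducible, so $\k$ is a maximal subalgebra. On $\p$ we have $C_1=4/n$ and $C_2=2n$, and at $k=-2$
$$\frac{C_1}{k+g_1}+\frac{C_2}{k+g_2}=-\frac2{n-1}+\frac{2n}{n-1}=2,$$
as required by Lemma \ref{AP}. The proof of \cite[Theorem 4.1(2)]{AKMPP2} imposes one equation for each of two summands of $\p$. One of these summands is absent when a factor is $sp(2)$, and this is why the family does not appear there.
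\end{rem}

\subsection{Reducible subalgebras}
\begin{proposition}\label{red}
In case {\rm(c)} of Lemma \ref{cases}, the conformal levels $k\neq1$ are:
\begin{enumerate}
\item for $s(gl(p)\times gl(q))$: $k=-1$ if $p,q\ge2$, and $k=-\frac{p+q}2$ if $p\ne q$;
\item for $so(p)\times so(q)$: $k=2-\frac{p+q}2$ if $p\ne q$;
\item for $sp(2p)\times sp(2q)$: $k=-\frac12$, and also $k=-1-\frac{p+q}2$ if $p\ne q$;
\item for $gl(n)\subset so(2n)$: $k=-2$;
\item for $gl(n)\subset sp(2n)$: $k=-\frac12$.
\end{enumerate}
\end{proposition}
\begin{proof}
In (2) and (3), $\p$ is the tensor product of the two defining modules. In (1), (4), (5) it is $U\oplus U^*$, with $U=\C^p\otimes(\C^q)^*$, $\bigwedge^2\C^n$, $S^2(\C^n)$ respectively. By \eqref{D}, $D$ acts on $\p$ by the following scalars, in the order of the statement:
\begin{align*}
\frac{p-1/p}{k+p}+\frac{q-1/q}{k+q}+\frac{1/p+1/q}{k}-2&=\frac{(1-k)(k+1)(2k+p+q)}{k(k+p)(k+q)},\\
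\frac{p-1}{k+p-2}+\frac{q-1}{k+q-2}-2&=\frac{(1-k)(2k+p+q-4)}{(k+p-2)(k+q-2)},\\
\frac{p+1/2}{k+p+1}+\frac{q+1/2}{k+q+1}-2&=-\frac{(k+1/2)(2k+p+q+2)}{(k+p+1)(k+q+1)},\\
\frac{2n-2-4/n}{k+n}+\frac{4/n}{k}-2&=\frac{2(1-k)(k+2)}{k(k+n)},\\
\frac{n+1-2/n}{k+n/2}+\frac{2/n}{k}-2&=\frac{(1-k)(2k+1)}{k(k+n/2)}.
\end{align*}
These are identities of rational functions of $k$, in which a factor $sl(1)$ or $so(1)$ contributes zero. After cancelling common factors, the zeros other than $1$ are those listed, and all of them are nonzero and non-critical. Now apply Lemma \ref{AP}.
\end{proof}

\section{Subalgebras of the exceptional algebras}\label{exc}
Superscripts denote Dynkin indices different from $1$. By the results quoted in Subsection \ref{max}, a maximally reductive subalgebra of an exceptional algebra occurs either in Table 2 or in the following list:
\begin{equation}\label{small}
\begin{aligned}
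G_2:&\quad A_1^{28};\\
F_4:&\quad A_1^{156};\\
E_6:&\quad A_2\times A_2\times A_2,\ \ G_2^3,\ \ A_2^9;\\
E_7:&\quad G_2\times C_3,\ \ G_2^2\times A_1^7,\ \ A_1^{24}\times A_1^{15},\ \ A_2^{21},\ \ A_1^{231},\ \ A_1^{399};\\
E_8:&\quad A_4\times A_4,\ \ A_2^6\times A_1^{16},\ \ B_2^{12},\ \ A_1^{520},\ \ A_1^{760},\ \ A_1^{1240}.
\end{aligned}
\end{equation}
Table 2 also records the central charges \eqref{cc} at $k=k_\g$, with one summand for each ideal.

\begin{center}
\begin{tabular}[t]{c|c|c}
$\g$&$\k$&$c(\k)$\\\hline
$G_2$&$A_2$&$-10$\\
$k_\g=-5/3$&$A_1\times A_1^3$&$-15+5$\\
$c(\g)=-10$&&\\\hline
$F_4$&$B_4$&$-20$\\
$k_\g=-5/2$&$A_1\times C_3$&$15-35$\\
$c(\g)=-20$&$A_2\times A_2^2$&$-40+20$\\
&$G_2\times A_1^8$&$-\frac{70}3+\frac{10}3$\\\hline
$E_6$&$A_1\times A_5$&$9-35$\\
$k_\g=-3$&$D_5\times Z$&$-27+1$\\
$c(\g)=-26$&$F_4$&$-26$\\
&$G_2\times A_2^2$&$-42+16$\\
&$C_4$&$-54$
\end{tabular}\qquad
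\begin{tabular}[t]{c|c|c}
$\g$&$\k$&$c(\k)$\\\hline
$E_7$&$A_1\times D_6$&$6-44$\\
$k_\g=-4$&$A_2\times A_5$&$32-70$\\
$c(\g)=-38$&$E_6\times Z$&$-39+1$\\
&$F_4\times A_1^3$&$-\frac{208}5+\frac{18}5$\\
&$A_7$&$-63$\\\hline
$E_8$&$A_1\times E_7$&$\frac92-\frac{133}2$\\
$k_\g=-6$&$A_2\times E_6$&$16-78$\\
$c(\g)=-62$&$G_2\times F_4$&$42-104$\\
&$D_8$&$-90$\\
&$A_8$&$-160$
\end{tabular}\\[4pt]
{\small Table 2}
\end{center}

\begin{proposition}\label{except}
A maximally reductive subalgebra of an exceptional algebra $\g$ is conformal at a level $k\ne1$ if and only if $k=k_\g$ and it is an entry of Table 2 other than $C_4$, $A_7$, $D_8$, $A_8$.
\end{proposition}
\begin{proof}
We apply Proposition \ref{crit}. For the subalgebras in \eqref{small}, every ideal has $g_j=h_j^\vee/d_j\le-k_\g$. So either $k_\g$ is critical, or $c(\k)>0>c(\g)$. In Table 2 we have $c(\k)=c(\g)$, with the four stated exceptions.
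\end{proof}

\section{The classification}
We keep the conventions $N\ge2$, $N\geq7$, $N\ge4$ for $\g=sl(N)$, $so(N)$, $sp(N)$, so that each simple Lie algebra occurs once.

\begin{theorem}\label{global}
Let $\k$ be a maximally reductive subalgebra of a simple Lie algebra $\g$, and let $k\ne0,1$ be a non-critical level. Then $\widetilde V(k,\k)$ is conformally embedded in $V_k(\g)$ if and only if, up to an automorphism of $\g$, the triple $(\g,\k,k)$ is one of the following.

\smallskip\noindent
{\rm(1)} For $\g$ classical:
$$\begin{array}{c|c|c|l}
\g&\k&k&\text{conditions}\\\hline
sl(p+q)&sl(p)\times sl(q)\times Z&-1&p,q\ge2\\
sl(p+q)&sl(p)\times sl(q)\times Z&-(p+q)/2&p,q\geq1,\ p\ne q\\
sl(pq)&sl(p)\times sl(q)&-1&p,q\ge2,\ p\ne q\\
sl(2n)&sp(2n)&-1&n\ge2\\\hline
so(p+q)&so(p)\times so(q)&2-(p+q)/2&p,q\ge1,\ p\ne q\\
so(2n)&sl(n)\times Z&-2&n\geq4\\
so(4n)&sp(2)\times sp(2n)&-2&n\geq2\\
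so(7)&G_2&-2&\\\hline
sp(2p+2q)&sp(2p)\times sp(2q)&-1/2&p,q\ge1\\
sp(2p+2q)&sp(2p)\times sp(2q)&-1-(p+q)/2&p,q\ge1,\ p\ne q\\
sp(2n)&sl(n)\times Z&-1/2&n\geq2\\
sp(2nm)&sp(2n)\times so(m)&-1/2&n\geq1,\ m\ge3,\ m\ne2n+2
\end{array}$$
Here $sl(1)=so(1)=0$ and $so(2)=Z$.

\smallskip\noindent
{\rm(2)} For $\g$ exceptional:
$$\begin{array}{c|l|c}
\g&\k&k\\\hline
G_2&A_2,\quad A_1\times A_1^3&-5/3\\
F_4&B_4,\quad A_1\times C_3,\quad A_2\times A_2^2,\quad G_2\times A_1^8&-5/2\\
E_6&A_1\times A_5,\quad D_5\times Z,\quad F_4,\quad G_2\times A_2^2&-3\\
E_7&A_1\times D_6,\quad A_2\times A_5,\quad E_6\times Z,\quad F_4\times A_1^3&-4\\
E_8&A_1\times E_7,\quad A_2\times E_6,\quad G_2\times F_4&-6
\end{array}$$
\end{theorem}
\begin{proof}
Conformality is preserved by automorphisms of $\g$. Part (2) is Proposition \ref{except}. For part (1), the three cases of Lemma \ref{cases} are settled by Propositions \ref{simple}, \ref{tensor} and \ref{red}. The spin embedding $B_3\subset so(8)$ needs no separate entry, since triality carries it to $so(7)\times so(1)\subset so(8)$.
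\end{proof}

\end{document}
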